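\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,bm}
\def\bchi{\bm{\chi}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\E}{\mathbb E}
\newenvironment{stm}[1]{\par\medskip\noindent\textbf{#1.} \itshape}{\par\medskip}
\title{Sub-extensive instabilities of the TAP equations\\ for the SK spin glass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The stability of the TAP equations with Gaussian bonds is analyzed
rigorously at finite $N$, for all magnetizations simultaneously. Below
the critical temperature the largest number of negative eigenvalues of
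the TAP Hessian is of exact order $(N\ln N)^{1/2}$. On a level set of
the stability parameter $x$ near $x=0$ it is of exact order
$\min\{|x|^{-3}\ln(1/|x|),(N\ln N)^{1/2}\}$. Matching bounds are also
found for the individual eigenvalues. For Plefka's modified equations,
every solution with $x\le-C(\ln N/N)^{1/3}$, in any external field, has
of order $N|x|^{3/2}$ negative modes and is dynamically unstable.
\end{abstract}

\section{Introduction}
The Thouless-Anderson-Palmer (TAP) equations \cite{tap} describe the
Sherrington-Kirkpatrick (SK) model \cite{sk} through its local
magnetizations $m_i$. Their range of validity \cite{bm,p82} is tied to
the sign of
\begin{equation}\label{x}
x=1-\beta^2N^{-1}\sum_i(1-m_i^2)^2 .
\end{equation}
Plefka \cite{p01} deduced from Pastur's theorem \cite{pastur} that the
limiting spectrum of the TAP Hessian is non-negative for either sign of
$x$, with an edge of order $x^2$. He called this property
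semi-convexity, and he proposed modified equations for which the
solutions with $x<0$ become unstable. Pastur's theorem, however,
concerns magnetizations chosen independently of the bonds, and it does
not see $o(N)$ eigenvalues. The behavior on sub-extensive scales was
left open in \cite{p01} (compare also \cite{clpr}).

Gufler, Schertzer and Schmidt \cite{gss} later established the limiting
spectrum at Bolthausen's approximate solutions. They also found
bond-dependent magnetizations with $x>0$ and at least one unstable
direction. Gayrard \cite{gayrard} proved convexity on restricted sets of
magnetizations and parameters. Closest to the present work, Jekel,
Sandhu and Shi \cite{jss} and Pei \cite{pei} obtained forms of Pastur's
law which hold simultaneously over the diagonal part of the matrix, by
balancing concentration against the size of a net. These results control
the bulk of the spectrum. To my knowledge neither the order of the number
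of unstable directions nor any lower bound growing with $N$ was known.

The next section determines this number, and the size of the negative
eigenvalues, up to constant factors. The modified equations are treated
afterwards. The random matrix estimates are proved in the appendix.

\section{Uniform stability analysis}
The bonds $J_{ij}=J_{ji}$, $i<j$, are independent centered Gaussian
variables of variance $1/N$, and $J_{ii}=0$. For $m\in(-1,1)^N$ the TAP
free energy is
\begin{equation}
F=-\frac12\sum_{ij}J_{ij}m_im_j-\frac{N\beta}4(1-\av{m^2})^2-\sum_ih_im_i
+\frac1\beta\sum_{i,\pm}\frac{1\pm m_i}2\ln\frac{1\pm m_i}2 ,
\end{equation}
where $\av{u}=N^{-1}\sum_iu_i$ and functions of vectors act entrywise.
With $a_i=\beta(1-m_i^2)$ one has $x=1-\av{a^2}$, and the Hessian of $F$
is
\begin{equation}\label{hess}
\bchi^{-1}=K(a)-\frac{2\beta}N\,mm^T,\qquad K(a)=\diag(1/a)+\av a-J .
\end{equation}
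Eigenvalues are ordered as $\lambda_1\le\lambda_2\le\dots$, and $\ind$
denotes the number of negative ones. The positive constants $c,C$ may
change from place to place. They depend only on $\beta$, or on the bound
$M$ introduced below. The notation $u\asymp u'$ means $cu'\le u\le Cu'$.
Throughout $N$ is sufficiently large, and
\begin{equation}
\delta_k=\Big(\frac{\ln(k+1)}k\Big)^{2/3}.
\end{equation}

\begin{stm}{Result 1}
Let $\beta>0$. With probability at least $1-e^{-cN}$, for all
$m\in(-1,1)^N$ and all $k\le N$,
\begin{equation}\label{lower}
\lambda_k(\bchi^{-1})\ge c\,x^2+c\,(k/N)^{2/3}-C\delta_k .
\end{equation}
If $\beta>1$, then with the same probability there is, for every
$|\xi|\le c$ and every $k\le cN$, a point $m$ with $x=\xi$ and
\begin{equation}\label{upper}
\lambda_k(\bchi^{-1})\le\lambda_k(K(a))\le C\,\xi^2+C\,(k/N)^{2/3}-c\,\delta_k .
\end{equation}
\end{stm}

The first two terms are those predicted by the limiting density of
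\cite{p01}. The third one is the effect of adapting $m$ to the bonds.
By comparing the terms, for $\beta>1$ and small $|\xi|$,
\begin{equation}\label{index}
\max_{m:\,x=\xi}\ind\bchi^{-1}\asymp
\min\Big\{\frac{\ln(1/|\xi|)}{|\xi|^3},\ \sqrt{N\ln N}\Big\},
\qquad
\max_m\ind\bchi^{-1}\asymp\sqrt{N\ln N},
\end{equation}
where the first entry of the minimum is infinite for $\xi=0$. Moreover
\begin{equation}
-\min_m\lambda_k(\bchi^{-1})\asymp\delta_k
\qquad\text{for }1\le k\le c\sqrt{N\ln N}.
\end{equation}
For $\beta<1$ one has $x\ge1-\beta^2$, so that the index is bounded
independently of $N$ on the whole cube. Every $m$ solves the TAP
equations for exactly one choice of the $h_i$. Thus these are statements
about \emph{all solutions in all external fields}.

The derivation begins with a shift of the spectrum. Fix $M\ge1$, let
$a\in(0,M]^N$ and put $a[w]=a/(1-wa)$. Since $1/a[w]=1/a-w$,
\begin{equation}\label{shift}
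K(a)=K(a[w])+Z_a(w),\qquad
Z_a(w)=w+\av a-\av{a[w]}=xw-w^2\av{a^2a[w]} .
\end{equation}
Here $Z_a'=1-\av{a[w]^2}$ and $Z_a''=-2\av{a[w]^3}$. On the interval
$-1\le w\le1/(2M)$ one has $a/(1+M)\le a[w]\le2a$, and hence
$-Z_a''\asymp1$ if $x\le1/2$. Further $Z_a'(0)=x$ and $Z_a'(-1)>0$.
There is therefore a constant $x_0>0$ such that for $x\le x_0$ the
function $Z_a'$ has a unique zero $w_*$ in this interval. It has the sign
of $x$, and $|w_*|\asymp|x|$. In terms of the set of critical vectors
\[
\cB_M=\{b\in(0,M]^N:\ \av{b^2}=1\}
\]
this gives
\begin{equation}\label{center}
K(a)=K(b)+Z_a(w_*),\qquad b=a[w_*]\in\cB_{2M},\qquad Z_a(w_*)\asymp x^2
\qquad(x\le x_0).
\end{equation}
For $x>x_0$ a small fixed $w>0$ in (\ref{shift}) gives instead
$K(a)\ge K(a[w])+c$.

The following estimates are proved in the appendix.

\begin{stm}{Proposition}
Fix $M\ge1$. With probability at least $1-e^{-cN}$ one has $\|J\|\le4$
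and
\begin{align}
\lambda_k(K(a))&\ge-C\delta_k^{3/4}
&&\text{for all }a\in(0,M]^N,\ k\le N,\tag{P1}\\
\lambda_k(K(b))&\ge c\,(k/N)^{2/3}-C\delta_k
&&\text{for all }b\in\cB_M,\ k\le N,\tag{P2}\\
\lambda_k(K(b))&\le C\,(k/N)^{2/3}
&&\text{for all }b\in\cB_M,\ \sqrt{N\ln N}\le k\le cN,\tag{P3}\\
\inf_{b\in\cB_M}\lambda_k(K(b))&<-c\,\delta_k
&&\text{for all }k\le c\sqrt{N\ln N},\text{ provided }M>1.\tag{P4}
\end{align}
\end{stm}

For $x\le x_0$, eq.~(\ref{center}) and (P2) give (\ref{lower}) with
$K(a)$ in place of $\bchi^{-1}$. For $x>x_0$ the same follows from (P1),
because $c-C\delta_k^{3/4}\ge c/2-C'\delta_k$ and $x\le1$. The rank one
term in (\ref{hess}) changes only the constants, since
$\lambda_k(\bchi^{-1})\ge\lambda_{k-1}(K(a))$ for $k\ge2$ and
$\lambda_1(\bchi^{-1})\ge\lambda_1(K(a))-2\beta$.

For (\ref{upper}) choose $1<M<\beta$. For each $k\le cN$ some
$b\in\cB_M$ satisfies $\lambda_k(K(b))\le C(k/N)^{2/3}-c\delta_k$. In the
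range of (P4) this is clear. For larger $k$ one has
$\delta_k\le C(k/N)^{2/3}$, and (P3) is applied with the larger of $k$
and $\lceil\sqrt{N\ln N}\rceil$. For small $|\xi|$ the equation
$Z_b'(w)=\xi$ has a solution with $|w|\le C|\xi|$. Then $a=b[w]$ has
entries below $\beta$, so it belongs to a point $m$, which has $x=\xi$.
Finally $K(a)=K(b)-Z_b(w)\le K(b)+C\xi^2$. This proves Result~1.

\section{The modified TAP equations at finite $N$}
The modified equations of \cite{p01} are the fixed point equations of the
flow
\begin{equation}\label{flow}
\dot m_i=-m_i+\tanh\beta\Big\{h_i+\sum_jJ_{ij}m_j-m_i\,\chi_l(m)\Big\}.
\end{equation}
For $x\ge0$ the local susceptibility has the TAP value $\chi_l=\av a$.
For $x<0$ it is defined, together with $\Gamma>0$, by
\begin{equation}\label{gamma}
\chi_l=\av{\omega/a},\qquad\av\omega=1,\qquad
\omega_i=\frac{a_i^2}{1+\Gamma^2a_i^2}.
\end{equation}
The stability matrix used in \cite{p01} is
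$\bchi_{\rm mod}^{-1}=\diag(1/a)+\chi_l-J$. It omits the non-symmetric
term which comes from differentiating $\chi_l$. That term is retained in
the last assertion below.

\begin{stm}{Result 2}
Let $\beta>1$. With probability at least $1-e^{-cN}$, every $m$ with
\begin{equation}\label{window}
x\le-C(\ln N/N)^{1/3}
\end{equation}
satisfies $\ind\bchi_{\rm mod}^{-1}\asymp N|x|^{3/2}$. Whenever such an
$m$ is a fixed point of (\ref{flow}), for any fields $h_i$, the
linearized flow has an eigenvalue with positive real part.
\end{stm}

For the proof take $w_*<0$ and $b=a[w_*]$ from (\ref{center}). From
$1/\omega=(1/b+w_*)^2+\Gamma^2$ one obtains
$b=\omega\{1/a+w_*+(w_*^2+\Gamma^2)b\}$. Averaging this identity gives
\begin{equation}\label{Delta}
\bchi_{\rm mod}^{-1}=K(b)-\Delta,\qquad
\Delta=\av b-w_*-\chi_l=(w_*^2+\Gamma^2)\av{b\,\omega}.
\end{equation}
Now $|x|=\av{a^2-\omega}=\Gamma^2\av{a^2\omega}$ and
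$1\le\av{\omega^2}\le\av{a^2\omega}\le\beta^2$, so that
$\Gamma^2\asymp|x|$. Also $w_*^2\le C|x|$, and
$\omega^{1/2}/(1+\beta)\le b\le\beta$ gives $\av{b\,\omega}\asymp1$. Thus
$\Delta\asymp|x|$.

Take $k=\lfloor c_0N|x|^{3/2}\rfloor$ with a small constant $c_0$. If $C$
in (\ref{window}) is large, (P3) applies and gives
\begin{equation}\label{neg}
\lambda_k(\bchi_{\rm mod}^{-1})\le-\Delta/2 .
\end{equation}
By (P2) the index is at most $CN\Delta^{3/2}+C\sqrt{N\ln N}$. This proves
the first assertion.

Put $A=\diag(a)$. At a fixed point the Jacobian of (\ref{flow}) is
$-A\{\bchi_{\rm mod}^{-1}+m(\nabla\chi_l)^T\}$. It is similar to
$-(S+E)$, where
\[
S=A^{1/2}\bchi_{\rm mod}^{-1}A^{1/2},\qquad
E=A^{1/2}m(\nabla\chi_l)^TA^{1/2}.
\]
The derivative of $\av\omega$ with respect to $\Gamma^2$ is
$-\av{\omega^2}\le-1$. Implicit differentiation of (\ref{gamma}) thus
gives $|\partial\chi_l/\partial m_i|\le C/N$, and the trace norm of $E$
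is at most $C$. For $u$ in the span of the $k$ lowest eigenvectors in
(\ref{neg}) one has $u^TA^{-1}u\le u^TJu\le4|u|^2$. Testing $S$ on the
vectors $A^{-1/2}u$ shows $\lambda_k(S)\le-\Delta/8$, and therefore
\begin{equation}\label{sum}
\lambda_1(S)+\dots+\lambda_k(S)\le-cN|x|^{5/2}\le-cN^{1/6}.
\end{equation}

Following an idea of Kahan \cite{kahan}, choose a unitary basis in which
$S+E=D+U$, with $D$ diagonal and $U$ strictly upper triangular. Since $S$
is Hermitian, $U$ is the strictly upper triangular part of $E-E^*$:
\[
U=\frac1{2\pi}\int_0^{2\pi}\Big(\sum_{j=1}^{N-1}e^{ij\theta}\Big)
T_\theta(E-E^*)T_\theta^*\,d\theta,\qquad
T_\theta=\diag(e^{i\theta},\dots,e^{iN\theta}).
\]
The sum in brackets has $L^1$ norm at most $C\ln N$, so the trace norm of
$U$ is at most $C\ln N$. Now $S$ is the Hermitian part of $D+U-E$. If all
entries of $D$ had non-negative real part, the left side of (\ref{sum})
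would be at least $-C\ln N$. This contradiction completes the proof of
Result~2.

The range (\ref{window}) of the law $\ind\asymp N|x|^{3/2}$ is optimal.
Indeed $\bchi_{\rm mod}^{-1}\le K(a)$. For $|\xi|=o((\ln N/N)^{1/3})$,
eq.~(\ref{upper}) therefore gives points with $x=\xi$ and index at least
$c\sqrt{N\ln N}$, which is much larger than $N|\xi|^{3/2}$.

\section{Conclusions}
For $\beta>1$ the TAP free energy is convex at every point apart from at
most $C\sqrt{N\ln N}$ directions, and this order is attained. A small
fixed $x>0$ does not ensure stability, but it bounds the number of
unstable directions by the sharp order $x^{-3}\ln(1/x)$. For the modified
equations the stable solutions with $x<0$, which appear as a finite size
effect in \cite{p01,pnum}, are confined to a window of width
$O((\ln N/N)^{1/3})$.

The points which attain (\ref{index}) are solutions in fields that depend
on the bonds. For a prescribed field only the upper bounds on the index
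of $\bchi^{-1}$ are asserted; in zero field the most numerous solutions
are expected to have index zero or one \cite{abm}. It is not shown that
stable solutions fill the whole window. The exact order of the index at
$\beta=1$ and the case of non-Gaussian bonds also remain open.

\section{Appendix}

\subsection*{A. Preliminaries}
Adding to $J$ an independent Gaussian diagonal of variance $2/N$ gives a
GOE matrix $W$, and $\|W\|\le3$ with probability at least $1-e^{-cN}$.
With probability at least $1/2$ the added diagonal has norm at most
$4(\ln N/N)^{1/2}$. Suppose that (P1)--(P4) are known for $W$. By
independence, outside an event of probability $2e^{-cN}$ the matrix $J$
then lies within this distance of a matrix of norm at most $3$ which
satisfies them. The error is absorbed in the constants:
$\delta_k^{3/4}\ge(\ln N/N)^{1/2}$, and each right side in (P2)--(P4)
contains a term of size at least $cN^{-1/3}$. \emph{From now on $K(a)$ is
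defined with $W$ in place of $J$.}

The following standard facts are used \cite{at,lt,ds}. Here $\|\cdot\|_2$
is the Frobenius norm.
\begin{itemize}
\item Concentration: a function of $W$ which is $B$-Lipschitz for
$\|\cdot\|_2$ exceeds its mean by $2B\sqrt{L/N}$ with probability at most
$e^{-L}$.
\item Isoperimetry: a standard Gaussian vector lies within $\sqrt{2L}$ of
a given set of measure at least $1/2$ with probability at least
$1-e^{-L}$.
\item Sudakov-Fernique: of two Gaussian processes with equal means, the
one with the larger variances of increments has the larger expected
supremum.
\item Sudakov minoration: $n$ centered jointly Gaussian variables with
mutual $L^2$ distances at least $d$ have expected maximum at least
$c\,d\sqrt{\ln n}$.
\item Chevet: $\E\|\Phi G\|\le\|\Phi\|_2+\sqrt n\,\|\Phi\|$ for a fixed
matrix $\Phi$ and a standard Gaussian matrix $G$ with $n$ columns.
\end{itemize}

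Let $W_t$ be the symmetric matrix Brownian motion with $W_1=W$. For
$b\in\cB_M$ put
\[
H_t=\diag(1/b)+\av b-W_t ,
\]
so that $H_1=K(b)$. For smooth $f$, It\^o's formula reads
\begin{equation}\label{ito}
d\Tr f(H_t)=-\Tr\{f'(H_t)dW_t\}+\frac1{2N}\Big\{\sum_{ij}
\frac{f'(\lambda_i)-f'(\lambda_j)}{\lambda_i-\lambda_j}
+\sum_if''(\lambda_i)\Big\}dt ,
\end{equation}
where the quotient means $f''$ for equal arguments. The quadratic
variation grows at the rate $(2/N)\sum_i|f'(\lambda_i)|^2$.

By the properties of $Z_b$ stated after (\ref{shift}), there is a constant
$t_0\in(0,1/2)$ such that for $|t-1|\le t_0$ the equation
$t\av{b[w_t]^2}=1$ has a smooth solution $w_t=O(|t-1|)$. The vector
$b_t=\sqrt t\,b[w_t]=b\,(1+O(|t-1|))$ lies in $\cB_{2M}$, and
\begin{equation}\label{time}
H_t-e_t=\sqrt t\,K_t,\qquad K_t=\diag(1/b_t)+\av{b_t}-W_t/\sqrt t ,
\end{equation}
with $e_t=w_t+\av b-t\av{b[w_t]}$. The matrix $K_t$ has the law of
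$K(b_t)$. Differentiation gives
\begin{equation}\label{edge}
e_1=0,\qquad\dot e_t=-\av{b_t}/\sqrt t=-\av b+O(|t-1|).
\end{equation}

\subsection*{B. A comparison bound}
The first lemma extends the classical comparison bound for the GOE
\cite{ds} to two coupled copies.

\begin{stm}{Lemma 1}
Let $r\in\{1,2\}$ and let $\Sigma_1,\dots,\Sigma_N$ be positive definite
$r\times r$ matrices of norm at most $M$. On $N\times r$ matrices $V$
with rows $V_i\in\mathbb R^r$ consider the quadratic form
\[
\mathcal K(V)=\sum_iV_i^T(\Sigma_i^{-1}+\av\Sigma)V_i-\Tr V^TWV .
\]
For $n\le N\le L$, the sum of its $n$ lowest eigenvalues is at least
$-C\sqrt{nL/N}$ with probability at least $1-e^{-L}$.
\end{stm}

For $r=1$ and $\Sigma_i=a_i$ this form is $K(a)$. To prove the lemma put
$Q=V^TV$ and $Y(V)=2N^{-1/2}\sum_ig_i^TQ^{1/2}V_i$, with independent
standard Gaussian vectors $g_i\in\mathbb R^r$. The identity
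\[
2\|VQ^{1/2}-V'Q'^{1/2}\|_2^2-\|VV^T-V'V'^T\|_2^2
=2\|V^TV'-Q^{1/2}Q'^{1/2}\|_2^2+\|Q-Q'\|_2^2
\]
shows that the increments of $Y(V)$ dominate those of $\Tr V^TWV$.
Completing the square gives
\[
Y(V)\le\sum_iV_i^T\Sigma_i^{-1}V_i+N^{-1}\sum_ig_i^TQ^{1/2}\Sigma_iQ^{1/2}g_i .
\]
The last term has mean $\Tr Q\av\Sigma=\sum_iV_i^T\av\Sigma V_i$. For
$\|V\|_2=1$ it is a linear combination, with coefficients bounded by one,
of $r^4$ averages which do not depend on $V$ and have variance at most
$2M^2/N$. The Sudakov-Fernique inequality therefore gives
$\E\lambda_1\ge-CN^{-1/2}$. The sum of the $n$ lowest eigenvalues is at
least $n\lambda_1$ and is $\sqrt{rn}$-Lipschitz in $W$. Concentration
proves the lemma.

\subsection*{C. The edge for a fixed critical vector}
Local laws at the edge of a fixed deformed matrix are well known
\cite{ls,ah}. Here failure probabilities as small as $e^{-CN\ln N}$ are
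needed, without logarithmic losses. Let $b\in\cB_M$, let $\lambda_j$ be
the eigenvalues of $K(b)$, and put $\cN(E)=\#\{j:\lambda_j\le E\}$.

\begin{stm}{Lemma 2}
There are constants $v_0,\Lambda>0$ such that for $N^{-1/4}\le v\le v_0$,
with probability at least $1-\exp(-cN^2v^6)$,
\begin{gather}
\cN(v^2)\le CNv^3,\qquad\cN(\Lambda v^2)\ge cNv^3,\label{count}\\
\frac1N\sum_{\lambda_j>0}\frac1{\lambda_j+\Lambda v^2}
\le\av b-v+\frac{\cN(0)}{Nv^2},\label{force}\\
\av{\phi(\lambda)}\ge\av b-3v,\qquad\av{\phi(\lambda)^2}\le C/v,
\qquad\text{where }\ \phi(\lambda)=\frac1{\max(\lambda,0)+v^2}.\label{phi}
\end{gather}
\end{stm}

The proof uses the random characteristics of von Soosten and Warzel
\cite{sw}. Along a characteristic a smoothed counting function is
followed together with the resolvent. For the eigenvalues $\lambda_j$ of
$H_t$ define
\[
R_j=\frac1{\lambda_j-z_t},\qquad s_t=\av R,\qquad\dot z_t=-s_t,\qquad
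z_0=\av b+(-2+i)v .
\]
With $\eta_t=\im z_t$ and $y_j=(\lambda_j-\re z_t)/\eta_t$, put
\[
\zeta_t=z_t-(1-t)s_t,\qquad\Theta_t=\av{\Psi(y)},\qquad
\Psi(y)=\operatorname{arccot}y-\frac y{1+y^2}=\int_y^\infty\frac{2\,du}{(1+u^2)^2}.
\]
Since $\Psi(y)\asymp(1+\max(y,0))^{-3}$, each of $(1+y^2)^{-3/2}$,
$\Psi'^2$ and $|\Psi''|$ is at most $C\Psi$.

Apply (\ref{ito}) to $s_t$. The double sum contributes $s_t\av{R^2}$,
which is cancelled by the motion of $z_t$. For $\av{-\ln(\lambda-z_t)}$,
whose imaginary part is $\av{\operatorname{arccot}y}$, the double sum and
the motion of $z_t$ together give $-s_t^2/2$. In
$\Theta_t=\av{\operatorname{arccot}y}-\eta_t\re s_t$ the imaginary part
$-\re s_t\im s_t$ of this term is cancelled by the motion of $\eta_t$.
Hence, with local martingales $\mathcal M$ and $\mathcal M'$,
\begin{equation}\label{sde}
ds_t=d\mathcal M_t+\frac{\av{R^3}}N\,dt,\qquad d\zeta_t=-(1-t)\,ds_t,\qquad
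d\Theta_t=d\mathcal M'_t+\frac{\av{\Psi''(y)}}{2N\eta_t^2}\,dt .
\end{equation}
The rates of their quadratic variations are $2N^{-2}\av{|R|^4}$ and
$2N^{-2}\eta_t^{-2}\av{\Psi'^2}$.

With $p=\av{b^3}\in[1,M]$ the initial values are
\[
s_0=\av b+(-2+i)v+O(v^2),\qquad\zeta_0=(-3+4i)pv^2+O(v^3),\qquad
\Theta_0\asymp v^3 .
\]
Stop the process at $t=1$, or earlier when one of the inequalities
\begin{equation}\label{stop}
|s_t-s_0|<v/4,\qquad|\zeta_t-\zeta_0|<v^2/2,\qquad
|\Theta_t-\Theta_0|<\Theta_0/2
\end{equation}
fails. Let $v_0$ be small and write $\tau=v+1-t$. Until the stop,
$\eta_t=\im\zeta_t+(1-t)\im s_t\ge v\tau/2$, so the characteristic is well
defined. Also $\av{|R|^j}\le C\Theta_t\eta_t^{-j}\le Cv^3(v\tau)^{-j}$ for
$j=3,4$. Up to constants this gives the following bounds.
\begin{center}
\begin{tabular}{c|cc|cc}
 & drift & its integral & variation rate & its integral\\\hline
$s$ & $N^{-1}\tau^{-3}$ & $N^{-1}v^{-2}$ & $N^{-2}v^{-1}\tau^{-4}$ & $N^{-2}v^{-4}$\\
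$\zeta$ & $N^{-1}\tau^{-2}$ & $N^{-1}v^{-1}$ & $N^{-2}v^{-1}\tau^{-2}$ & $N^{-2}v^{-2}$\\
$\Theta$ & $N^{-1}v\,\tau^{-2}$ & $N^{-1}$ & $N^{-2}v\,\tau^{-2}$ & $N^{-2}$
\end{tabular}
\end{center}
In units of the thresholds in (\ref{stop}), each total drift is
$O(1/(Nv^3))=o(1)$ and each total variation is $O(1/(N^2v^6))$. By the
exponential inequality for continuous martingales, (\ref{stop}) holds up
to $t=1$ with probability at least $1-\exp(-cN^2v^6)$.

On this event $z=z_1=\zeta_1$ and $\eta=\eta_1$ satisfy
\[
-Cv^2\le\re z\le-2v^2,\qquad3v^2\le\eta\le Cv^2,\qquad
|s_1-\av b-(-2+i)v|\le v/2,\qquad\Theta_1\asymp v^3 .
\]
Each $\lambda_j\le v^2$ has $\Psi(y_j)\ge c$, which gives the first bound
of (\ref{count}). For $Y\ge1$ the terms with $y_j>Y$ contribute to
$\Theta_1$ at most $CY^{-1}\av{(1+y^2)^{-1}}=CY^{-1}\eta\im s_1\le Cv^3/Y$.
As $\Psi\le\pi$, a large constant $Y$ gives the second bound.

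For $\lambda_j>0$ put $d=\lambda_j-\re z$. Then $\re R_j=1/(d+\eta^2/d)$
lies between $1/(\lambda_j+\Lambda v^2)$ and $\phi(\lambda_j)$ if
$\Lambda$ is large, and $\phi(\lambda_j)\le C|R_j|$. For $\lambda_j\le0$
one has $|R_j|\le v^{-2}=\phi(\lambda_j)$. Together with the bounds on
$\re s_1$, on $\av{|R|^2}=\im s_1/\eta\le C/v$ and on $\cN(0)$, this gives
(\ref{force}) and (\ref{phi}). Lemma~2 is proved.

The choice $v^3=C\sqrt L/N$ shows that for every $L\ge N$
\begin{equation}\label{total}
\cN(0)\le C\sqrt L\qquad\text{with probability at least }1-e^{-L}.
\end{equation}
If this $v$ exceeds $v_0$, the bound follows from $\cN(0)\le N$. Away from
the edge a stronger estimate holds.

\begin{stm}{Lemma 3}
For $L\ge N$ and $0<\delta\le1$ one has $\cN(-\delta)\le CL/(N\delta^{3/2})$
with probability at least $1-4e^{-L}$.
\end{stm}

By monotonicity and (\ref{total}) it may be assumed that $\delta$ is below
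a small constant and that $N\delta^{3/2}\ge C_1\sqrt L$ with a large
constant $C_1$. The eigenvalues beyond a moving barrier are counted with
an exponential martingale (compare \cite{dm} for a single eigenvalue). For
$t_1=1-t_0\le t\le1$ let $\mu_j$ be the eigenvalues of $H_t-e_t$. Fix a
smooth non-increasing $f$ with $f=1$ on $(-\infty,-2]$ and $f=0$ on
$[-1,\infty)$. With a small constant $\gamma>0$ put
\[
\kappa_t=\big(\sqrt{\delta/2}+\gamma(1-t)\big)^2,\qquad
U_t=\sum_jf(\mu_j/\kappa_t),\qquad D_t=\sum_j|f'(\mu_j/\kappa_t)| .
\]
Then $\cN(-\delta)\le U_1$. Since $\kappa_{t_1}\ge\gamma^2t_0^2$, Lemma~1
with $n=\lceil CL/N\rceil$, applied to $K_{t_1}$, gives $U_{t_1}\le CL/N$
with probability at least $1-e^{-L}$. (For $n>N$ this is trivial.)

Call a time $t$ good if
\begin{equation}\label{good}
\#\{j:\mu_j\le0\}\le C\sqrt L,\qquad
\frac1N\sum_{\mu_j>0}\frac1{\mu_j+\kappa_t}\le-\dot e_t-c_1\sqrt{\kappa_t},
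\end{equation}
where $c_1=1/(2\sqrt\Lambda)$ and $\Lambda$ is the constant for $\cB_{2M}$.
Apply to $K_t$ the bound (\ref{total}) with $2L$, and (\ref{force}) with
$\Lambda v^2=\kappa_t/\sqrt t$. For large $C_1$ the last term of
(\ref{force}) is at most $v/2$. By (\ref{time}) and (\ref{edge}) each fixed
time is thus good with probability at least $1-2e^{-2L}$. By Fubini's
theorem and Markov's inequality, the other times have measure at most
$e^{-L}$ with probability at least $1-2e^{-L}$.

The drift of $U_t$ consists of the following parts.
\begin{itemize}
\item The motion of $e_t$ and $\kappa_t$ gives at most
$D_t\dot e_t/\kappa_t+4\gamma D_t/\sqrt{\kappa_t}$.
\item In (\ref{ito}) the pairs with $\mu_i,\mu_j>0$ give zero.
\item The pairs with $\mu_i\le0<\mu_j$, or conversely, contribute only if
the lower eigenvalue is at most $-\kappa_t$. At a good time they give at
most $D_t(-\dot e_t-c_1\sqrt{\kappa_t})/\kappa_t$.
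\item The remaining pairs and the single sum give at most
$CL/(N\kappa_t^2)$ at a good time.
\end{itemize}
For $\gamma\le c_1/8$ the drift at a good time is therefore at most
\[
-\frac{c_1D_t}{2\sqrt{\kappa_t}}+\frac{CL}{N\kappa_t^2}.
\]
The martingale part $\mathcal M$ of $U$, started from zero at $t_1$, has
variation rate at most $CD_t/(N\kappa_t^2)$. Put $\theta=cN\delta^{3/2}$
with small $c$. Since $\kappa_t\ge\delta/2$, the drift plus $\theta/2$
times this rate is at most $CL/(N\kappa_t^2)$ at good times. At all times
it is at most $CN^2$, because $\delta\ge N^{-1/3}$. With
$\int\kappa_t^{-2}dt\le C\delta^{-3/2}$ it follows that
\[
U_1\le U_{t_1}+\Big(\mathcal M_1-\frac\theta2[\mathcal M]_1\Big)
+\frac{CL}{N\delta^{3/2}}+CN^2e^{-L}.
\]
The bracket exceeds $L/\theta$ with probability at most $e^{-L}$, as
$\exp(\theta\mathcal M-\theta^2[\mathcal M]/2)$ is a supermartingale. This
proves Lemma~3.

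\subsection*{D. Proof of (P1)--(P3)}
As in \cite{jss,pei}, uniformity is obtained from a net. Suppose
$\|W\|\le3$ and put $A=\diag(a)$ and $Y=\av a+4-W$. Then $1\le Y\le M+7$
and
\[
(K(a)+4)^{-1}=Y^{-1}-Y^{-1}(A+Y^{-1})^{-1}Y^{-1}.
\]
The right side is $C$-Lipschitz in $a\in(0,M]^N$ for the maximum norm.
Hence so is $\min\{\lambda_k(K(a)),1\}$, although $1/a_i$ is unbounded.

For given $k$ choose $1/k$-nets of $(0,M]^N$ and of $\cB_M$ with at most
$(Mk+1)^N$ points. Take $L=C_2N\ln(k+1)\ge N$, with $C_2$ so large that
this number is at most $e^{L/2}$. At a fixed net point each of the
following holds with probability at least $1-4e^{-L}$.
\begin{itemize}
\item Lemma~1 with $n=k$ gives
$\lambda_k(K(a))\ge-C\sqrt{L/(Nk)}\ge-C\delta_k^{3/4}$.
\item Lemma~3 with $\delta=C\delta_k$ and large $C$ gives
$\cN(-\delta)<k$, so that $\lambda_k(K(b))\ge-C\delta_k$. If this $\delta$
exceeds one, $\lambda_k\ge-3$ is used instead.
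\item For $k\ge C_3\sqrt{N\ln N}$, the first bound of (\ref{count}) with
$v=c(k/N)^{1/3}$ gives $\lambda_k(K(b))\ge c(k/N)^{2/3}$. Here $c$ is
chosen small and then $C_3$ large. For smaller $k$ one has
$(k/N)^{2/3}\le C\delta_k$, and the previous item suffices for (P2).
\item For $\sqrt{N\ln N}\le k\le cN$, the second bound of (\ref{count})
with $v=C(k/N)^{1/3}$ and large $C$ gives
$\lambda_k(K(b))\le C(k/N)^{2/3}\le1/2$.
\end{itemize}
The union bound over the nets and over $k$ costs
$C\sum_ke^{-L/2}\le e^{-cN}$. The interpolation error $C/k$ is absorbed in
the right sides. This proves (P1)--(P3).

\subsection*{E. Proof of (P4)}
Let $M>1$. Small constants $\gamma,\varepsilon\in(0,1)$ and a large
constant $n_0$ will be fixed in this order; the constants $c,C$ in the four
steps below do not depend on them. For an integer $n$ put
\[
\ell=\ln n,\qquad L=N\ell,\qquad v=(\ell/n)^{1/3},\qquad\sigma=n^{-1/12},
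\]
and assume $n_0\le n\le\varepsilon\sqrt L$. Then $v$ is small and
\begin{equation}\label{scales}
Nv^3=L/n\ge\sqrt L/\varepsilon\ge n .
\end{equation}
The plan is to find $e^{cL}$ critical vectors whose low eigenspaces differ
substantially. A short further increment of $W_t$ then pushes a part of one
of these eigenspaces below the edge.

\emph{Step 1: a large family.} Let $M'=\sqrt M$. Take a maximal
$\sigma$-separated subset $\cF$ of $\cB_{M'}$ for the distance
$\av{(b-b')^2}^{1/2}$. Every point of $[1,M']^N$ is a multiple $rb$ with
$1\le r\le M'$ and $b\in\cB_{M'}$. This cube is therefore covered by at
most $|\cF|M'/\sigma$ balls of radius $2M'\sigma$, each of volume at most
$(10M'\sigma)^N$. Comparison with $(M'-1)^N$ gives $\ln|\cF|\ge L/20$ for
large $n_0$. Keep exactly $\lceil e^{L/20}\rceil$ points. A statement which
holds for each point or pair of $\cF$ with probability $1-Ce^{-L}$ then
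holds for all of them with probability at least $1-e^{-cN}$. This is used
below without further mention.

\emph{Step 2: separation of the eigenspaces.} Let $P_b$ project on the $n$
lowest eigenvectors of $K(b)$. The second bound of (\ref{count}), applied
at the scale $(C\sqrt L/N)^{1/3}\le C\varepsilon^{1/3}v$, gives
\begin{equation}\label{low}
\lambda_n(K(b))\le C\varepsilon^{2/3}v^2\qquad(b\in\cF).
\end{equation}
Decorrelation of eigenvectors for a fixed pair of deformations is studied
in \cite{cehk}. The form needed here, for $e^{cL}$ pairs at once, follows
from Lemma~1. For distinct $b,b'\in\cF$ choose
\[
\Sigma_i^{-1}=\begin{pmatrix}1/b_i&-\sigma^3\\-\sigma^3&1/b_i'\end{pmatrix},
\qquad
\Sigma_i=\frac1{1-\sigma^6b_ib_i'}
\begin{pmatrix}b_i&\sigma^3b_ib_i'\\\sigma^3b_ib_i'&b_i'\end{pmatrix}.
\]
For $V$ with columns $u,u'$ this gives
\[
\mathcal K(V)=u^TK(b)u+u'^TK(b')u'-2\rho\,u^Tu'+O(\sigma^6)\|V\|_2^2 ,
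\]
where $\rho=\sigma^3(1-\av{bb'})+O(\sigma^9)$. Since
$1-\av{bb'}=\av{(b-b')^2}/2$, one has $\rho\ge\sigma^5/4$.

Choose orthonormal bases $u_j$ and $u_j'$ of the ranges of $P_b$ and
$P_{b'}$ with $u_i^Tu_j'=0$ for $i\ne j$ and $u_j^Tu_j'=\alpha_j\in[0,1]$.
Sum $\mathcal K$ over the $n$ orthonormal matrices $(u_j,u_j')/\sqrt2$. The
sum is at least the sum of the $n$ lowest eigenvalues, so Lemma~1 and
(\ref{low}) give
\[
\sum_j\alpha_j\le Cn\,\sigma^{-5}\big(v^2+\sigma^6+\sqrt{\ell/n}\big)\le n/2
\]
for large $n_0$. Consequently
\begin{equation}\label{sep}
\|P_b-P_{b'}\|_2^2=2n-2\sum_j\alpha_j^2\ge n .
\end{equation}

\emph{Step 3: the gain in first order.} Put $\tau=\gamma v$ and write
$W_{1+\tau}-W_1=\sqrt\tau\,W'$. The GOE matrix $W'$ is independent of
$W_1$. Condition on $W_1$. By (\ref{sep}) the Gaussian variables
$\Tr P_bW'$ have mutual distances at least $\sqrt{2n/N}$, and their maximum
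is $\sqrt n$-Lipschitz. Also $\E\|P_bW'P_b\|_2^2=n(n+1)/N\le2\ell$. Sudakov
minoration and concentration give, with probability at least $1-e^{-cN}$,
\[
\max_{b\in\cF}\Tr P_bW'\ge c_2\sqrt{n\ell},\qquad
\max_{b\in\cF}\|P_bW'P_b\|_2\le4\sqrt\ell ,
\]
with a constant $c_2\le1$. Let $b_*$ attain the first maximum. The
eigenvalues of $P_{b_*}W'P_{b_*}$ which are at least
$(c_2/2)\sqrt{\ell/n}$ have a sum of at least $(c_2/2)\sqrt{n\ell}$. By the
Cauchy-Schwarz inequality there are at least $2c_3n$ of them, with
$c_3=c_2^2/128$. Thus the range of $P_{b_*}$ contains a subspace of
dimension at least $2c_3n$ on which, as quadratic forms,
\begin{equation}\label{gain}
\sqrt\tau\,W'\ge\tfrac12c_2\sqrt\gamma\,v^2 .
\end{equation}

\emph{Step 4: the Schur complement.} Fix any $b\in\cF$. By (\ref{time}) and
(\ref{edge}),
\[
H\equiv\sqrt{1+\tau}\,K_{1+\tau}=K(b)-\sqrt\tau\,W'+\tau\av b+O(\tau^2),
\]
where the error is a non-random multiple of the identity. The shift
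$\tau\av b$ is much larger than the gain (\ref{gain}) and has to be
compensated. Split $\mathbb R^N$ into the range of $P_b$ and its
complement:
\[
H=\begin{pmatrix}H_{11}&-X^T\\-X&H_{22}\end{pmatrix},\qquad
X=\sqrt{\tau/N}\,G .
\]
Given $W_1$, the $(N-n)\times n$ matrix $G$ is standard Gaussian and
independent of $H_{22}$. Put $\Phi=\phi(H_{22})$, with $\phi$ from
(\ref{phi}). For $0\le\kappa\le v^2$ one has
$(\lambda+\kappa)\phi(\lambda)\le1$. The vector $\psi=(u,\Phi Xu)$ therefore
satisfies
\begin{equation}\label{schur}
\psi^T(H+\kappa)\psi\le u^T(H_{11}+\kappa-X^T\Phi X)u .
\end{equation}

By (\ref{scales}), for small $\varepsilon$ the bounds (\ref{phi}) hold for
$K_{1+\tau}$ with probability at least $1-e^{-L}$. The function $\phi$ is
positive, non-increasing and at most $v^{-2}$, and the eigenvalues of
$H_{22}$ interlace those of $H$. Thus $\Tr\Phi\ge\Tr\phi(H)-nv^{-2}$ and
$\Tr\Phi^2\le\Tr\phi(H)^2$. Since $n\le Nv^3$ and $\tau\le v$, this gives
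\begin{equation}\label{Phi}
\Tr\Phi\ge N(\av b-Cv),\qquad\|\Phi\|_2+\sqrt n\,\|\Phi\|\le C\sqrt{N/v}.
\end{equation}

Condition also on $H_{22}$ and assume (\ref{Phi}). One has
$\E\|G^T\Phi G-(\Tr\Phi)I\|_2^2=n(n+1)\|\Phi\|_2^2$. By the inequalities of
Markov and Chevet, the matrices $G_0$ with
\[
\|G_0^T\Phi G_0-(\Tr\Phi)I\|_2\le Cn\sqrt{N/v},\qquad
\|\Phi G_0\|\le C\sqrt{N/v}
\]
form a set of Gaussian measure at least $1/2$. With probability at least
$1-e^{-L}$ one can thus write $G=G_0+G_1$ with $G_0$ in this set and
$\|G_1\|_2\le\sqrt{2L}$. Dropping the positive term $G_1^T\Phi G_1$ gives
\[
X^T\Phi X\ge\tau(\av b-Cv)-E,\qquad
\|E\|_2\le C\frac\tau N\sqrt{LN/v}=C\tau v\sqrt n ,
\]
with a symmetric matrix $E$. At most $c_3n$ eigenvalues of $E$ exceed
$C\tau v/\sqrt{c_3}$. Hence, on a subspace of codimension at most $c_3n$ in
the range of $P_b$,
\begin{equation}\label{loss}
X^T\Phi X\ge\tau\av b-C\gamma v^2 .
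\end{equation}

By Step~1 this holds for all $b\in\cF$ at once, and in particular for
$b_*$. The subspaces of (\ref{gain}) and (\ref{loss}) meet in dimension at
least $c_3n$. On their intersection (\ref{low}) gives
\[
H_{11}-X^T\Phi X\le\big(C\varepsilon^{2/3}+C\gamma-\tfrac12c_2\sqrt\gamma\big)v^2 .
\]
Choose first $\gamma$ and then $\varepsilon$ so small that the right side
is at most $-\kappa$, with $\kappa=\frac14c_2\sqrt\gamma\,v^2$. By
(\ref{schur}) the matrix $K_{1+\tau}$ belonging to $b_*$ has at least
$c_3n$ eigenvalues below $-\kappa/2$.

For large $n_0$ the vector $(b_*)_{1+\tau}$ lies in $\cB_M$, and
$W_{1+\tau}/\sqrt{1+\tau}$ has the law of $W$. It has thus been shown that,
with probability at least $1-e^{-cN}$, some $K(b)$ with $b\in\cB_M$ has at
least $c_3n$ eigenvalues below $-c(\ln n/n)^{2/3}$. For given $k$ take
$n=\max(n_0,\lceil k/c_3\rceil)$. Then $(\ln n/n)^{2/3}\asymp\delta_k$, and
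$n\le\varepsilon\sqrt{N\ln n}$ holds for $k\le c\sqrt{N\ln N}$ with small
$c$. A union bound over $k$ proves (P4).

\begin{thebibliography}{99}
\bibitem{tap} D. J. Thouless, P. W. Anderson and R. G. Palmer,
Phil. Mag. \textbf{35} (1977) 593.
\bibitem{sk} D. Sherrington and S. Kirkpatrick,
Phys. Rev. Lett. \textbf{35} (1975) 1792.
\bibitem{bm} A. J. Bray and M. A. Moore, J. Phys. C \textbf{12} (1979) L441.
\bibitem{p82} T. Plefka, J. Phys. A \textbf{15} (1982) 1971.
\bibitem{p01} T. Plefka, \emph{Modified TAP equations for the SK spin
glass}, arXiv:cond-mat/0108191.
\bibitem{pastur} L. A. Pastur, Theor. Math. Phys. \textbf{10} (1972) 67.
\bibitem{clpr} A. Crisanti, L. Leuzzi, G. Parisi and T. Rizzo,
\emph{Complexity of the Sherrington-Kirkpatrick model in the annealed
approximation}, arXiv:cond-mat/0307082.
\bibitem{gss} S. Gufler, A. Schertzer and M. A. Schmidt, \emph{On the
concavity of the TAP free energy in the SK model}, arXiv:2209.08985.
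\bibitem{gayrard} V. Gayrard, \emph{Emergence of near-TAP free energy
functional in the SK model at high temperature}, arXiv:2306.02402.
\bibitem{jss} D. Jekel, J. S. Sandhu and J. Shi, \emph{Potential Hessian
ascent: the Sherrington-Kirkpatrick model}, arXiv:2408.02360.
\bibitem{pei} Y. R. Pei, \emph{TAP states at upper deviations of the free
energy: existence, localization and marginal stability in Ising spin
glasses}, arXiv:2610.06490.
\bibitem{kahan} W. Kahan, \emph{Spectra of nearly Hermitian matrices},
Proc. Amer. Math. Soc. \textbf{48} (1975) 11.
\bibitem{pnum} T. Plefka, \emph{Modified Thouless-Anderson-Palmer equations
for the Sherrington-Kirkpatrick spin glass: numerical solutions},
arXiv:cond-mat/0109197.
\bibitem{abm} T. Aspelmeier, A. J. Bray and M. A. Moore, \emph{The
complexity of Ising spin glasses}, arXiv:cond-mat/0309113.
\bibitem{at} R. J. Adler and J. E. Taylor, \emph{Random Fields and
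Geometry} (Springer, 2007), Ch.~2.
\bibitem{lt} M. Ledoux and M. Talagrand, \emph{Probability in Banach
Spaces} (Springer, 1991), Chs.~1 and 3.
\bibitem{ds} K. R. Davidson and S. J. Szarek, in \emph{Handbook of the
Geometry of Banach Spaces}, Vol.~1 (North-Holland, 2001), p.~317.
\bibitem{ls} J. O. Lee and K. Schnelli, \emph{Edge universality for
deformed Wigner matrices}, arXiv:1407.8015.
\bibitem{ah} A. Adhikari and J. Huang, \emph{Dyson Brownian motion for
general $\beta$ and potential at the edge}, arXiv:1810.08308.
\bibitem{sw} P. von Soosten and S. Warzel, \emph{Random characteristics for
Wigner matrices}, Electron. Commun. Probab. \textbf{24} (2019).
\bibitem{dm} C. Donati-Martin and M. Ma\"ida, \emph{Large deviations for the
largest eigenvalue of an Hermitian Brownian motion}, arXiv:1102.2970.
\bibitem{cehk} G. Cipolloni, L. Erd\H{o}s, J. Henheik and O. Kolupaiev,
\emph{Eigenvector decorrelation for random matrices}, arXiv:2410.10718.
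\end{thebibliography}
\end{document}
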